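# A necessary and sufficient condition for real interpolation of Sobolev spaces with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr proved that the spaces with norm $\|\nabla f\|_p+\|Vf\|_p$ form a real interpolation scale when $V$ is a reverse Hölder weight and the exponents stay within its reverse Hölder range. We allow an arbitrary measurable $V$ with values in $[0,\infty]$ and an arbitrary upper exponent. We show that interpolation is governed by a Hardy inequality for a capacitary envelope of $V$, or equivalently by a testing condition on single balls. For nonhomogeneous spaces on $\mathbb R^n$, or on manifolds with Ricci curvature bounded below, this characterizes the potentials for which interpolation holds for every lower exponent. Under Badr's geometric hypotheses alone, it characterizes interpolation for $V+\omega$ uniformly in $\omega>0$.

## 1. Introduction

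### Setting

Let $M$ be a complete, connected, noncompact Riemannian manifold with measure $\mu$. A ball $B$ is open and comes with a centre and a radius $R_B$. We write $h_B$ for the mean of $h$ on $B$, and
$$\|h\|_{\sigma,B}=\mu(B)^{-1/\sigma}\|h\|_{L^\sigma(B)}.$$
Fix $s\in[1,\infty)$ and $R_0\in\{1,\infty\}$. We assume the doubling and Poincaré inequalities
$$\mu(2B)\le C\mu(B),\qquad \|f-f_B\|_{s,B}\le CR_B\|\nabla f\|_{s,B}\tag{1}$$
for smooth $f$ and $R_B\le1000R_0$.

Let $V:M\to[0,\infty]$ be measurable and not a.e. zero, with $V\ge1/R_0$. With the convention $\infty\cdot0=0$, put
$$Df=|\nabla f|+V|f|,\qquad X_\sigma=W^1_{\sigma,V}=\{f\in W^{1,1}_{\rm loc}:Df\in L^\sigma\}.$$
With the norm $\|Df\|_\sigma$, this is a Banach space continuously embedded in $W^{1,1}_{\rm loc}$.

The case $R_0=\infty$ is the homogeneous setting of Badr [5]. The case $R_0=1$ is her nonhomogeneous setting with local hypotheses: replace $V$ by $1+V$ and rescale the metric.

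Throughout,
$$1\le r<p<q\le\infty,\qquad p>s,\qquad \frac1p=\frac{1-\theta}r+\frac\theta q .$$
The question is when the following holds, with equivalent norms:
$$(W^1_{r,V},W^1_{q,V})_{\theta,p}=W^1_{p,V}.\tag{I}$$

### Previous results

The question was raised by Auscher and Ben Ali [4]. Badr [5], building on her unweighted theorem [6], proved (I) when $V\in RH_q$, that is, when $\|V\|_{q,B}\le CV_B<\infty$ for $R_B\le R_0$. For $q<\infty$ she did not obtain a characterization of the $K$-functional. To my knowledge hers is still the best general theorem for these spaces. Recent work on them, such as [11], also assumes a reverse Hölder condition.

In particular geometric situations, a Hardy inequality is known to be sufficient for interpolation. Auscher and Badr [2] treated the weight $1/|x|$ on cones. Auscher, Badr, Haller-Dintelmann and Rehberg [3] treated partially vanishing traces; see also Bechtel and Egert [7]. These works do not give a necessary and sufficient condition on a general potential.

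### New results

For $1\le\sigma\le\infty$ define
$$\kappa_\sigma(B)=\inf_{u\in W^{1,1}_{\rm loc}(B)}\big\|\,|1-u|+R_B\,Du\,\big\|_{\sigma,B},\qquad m_\sigma(B)=\frac{\kappa_\sigma(B)}{R_B}.$$
Thus $\kappa_\sigma(B)\in[0,1]$ is the cost of being nearly constant on $B$. It is a capacitary quantity in the tradition of Molchanov and Maz'ya [17]. The *$q$-envelope* of $V$ is
$$V^\sharp(x)=V_q^\sharp(x)=\sup\{m_q(B):x\in B,\ R_B\le R_0\}.$$

**Theorem 1.** *The following conditions are equivalent.*

**(T)** $\displaystyle\ \sup_{R_B\le R_0}\ \frac1{\mu(B)}\int_B\min\Big\{R_BV_q^\sharp,\ \frac1{\kappa_p(2B)}\Big\}^p\,d\mu<\infty.$

**(H)** $\ \|V_q^\sharp f\|_p\le C\|Df\|_p$ *for all compactly supported* $f\in X_p$.

**(U)** $\ (W^1_{r,V+\omega},W^1_{q,V+\omega})_{\theta,p}=W^1_{p,V+\omega}$ *for all $\omega>0$, with constants independent of* $\omega$.

*Moreover:*

*(a) They imply (I) if compactly supported functions are dense in $X_p$. This density is automatic when $R_0=1$.*

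*(b) They follow from (I) if*
$$\|f\|_{1,B}\le CR_B\,\mu(B)^{-1/r}\|Df\|_r\qquad(f\in X_r,\ R_B\le R_0).\tag{A}$$

*(c) If they hold for $p$, they hold, with the same $q$, for all exponents in some interval $[p,p+\delta)$.*

**Corollary 2.** *Let $M$ be $\mathbb R^n$, or have Ricci curvature bounded below. Let $V:M\to[1,\infty]$ be any measurable function, $R_0=1$, and $1<p<q\le\infty$. Then*
$$\text{(I) for } r=1\iff\text{(I) for all } r\in[1,p)\iff\text{(H)}\iff\text{(T)}.$$
*On $\mathbb R^n$ these are also equivalent to (I) for any one $r<\min(n,p)$.*

We also determine the $K$-functional, under a hypothesis weaker than $RH_q$.

**Theorem 3.** *Let $s\le r<q\le\infty$, and suppose $\kappa_q(B)\le C\kappa_r(2B)$ for $R_B\le R_0$. This holds if $V\in RH_q$. Then $X_r+X_q=\{f\in W^{1,1}_{\rm loc}:Df\in L^r+L^q\}$ and*
$$K(t,f;X_r,X_q)\approx K(t,Df;L^r,L^q).$$

Section 7 recovers Badr's theorems and treats potentials outside every reverse Hölder class. It also shows that (A) cannot be removed from (b), and that the set of good $p$ need not be open or connected. When (A) fails, we characterize (U) but not (I) alone.

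The proof of sufficiency modifies the Calderón–Zygmund decompositions of [1, 2, 3, 5] by inserting near-minimizers for $\kappa_q$. Condition (T) is a quantitative form of the thick-or-thin dichotomy for Hardy inequalities studied in [15, 16]. The level set argument in Section 5 is in the spirit of Gehring's lemma and of [14].

## 2. Preliminaries

We use standard consequences of (1); see [13]. The Poincaré inequality holds for every exponent $\sigma\in[s,\infty]$ and every $f\in W^{1,1}_{\rm loc}(B)$ with $\nabla f\in L^\sigma(B)$. The maximal operator
$$M_\sigma h(x)=\sup\{\|h\|_{\sigma,B}:x\in B,\ R_B\le10R_0\}$$
is of weak type $(\sigma,\sigma)$ and is bounded on Lebesgue spaces with larger exponent. Kolmogorov's inequality gives
$$\|M_qh\|_{p,B}\le C\mu(B)^{-1/q}\|h\|_q.\tag{2}$$

Let $x$ be a Lebesgue point of $f$ and $R\le 10R_0$. Comparing consecutive averages gives
$$|f(x)-f_{B(x,R)}|\le C\sum_{j\ge0}2^{-j}R\,\|\nabla f\|_{s,B(x,2^{-j}R)}.\tag{3}$$
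Hence, if $x\in B$ and $R_B\le R_0$,
$$|f(x)-f_B|\le CR_B\,M_s(\mathbf 1_{B(x,2R_B)}\nabla f)(x).\tag{4}$$

**Lemma 4.** *For balls of radius at most $20R_0$, the following hold with constants independent of $V$.*

*(a) $\kappa_\sigma(B)$ is nondecreasing in $\sigma$ and is at most $\min(1,R_B\|V\|_{\sigma,B})$. In its definition one may take $0\le u\le1$.*

*(b) If $B\subset B'$ and $R_B\le R_{B'}\le20R_B$, then $m_\sigma(B)\le Cm_\sigma(B')$.*

*(c) If $\sigma\ge s$, then $m_\sigma(B)\|f\|_{\sigma,B}\le C\|Df\|_{\sigma,B}$.*

*(d) If $x\in B$ is a Lebesgue point of $f$ and $R_B\le R_0$, then*
$$m_q(B)|f(x)|\le CM_q(\mathbf 1_{B(x,2R_B)}Df)(x).$$
*In particular $V^\sharp|f|\le CM_q(Df)$ a.e.*

*Proof.* For (a), use Hölder's inequality, the test functions $0$ and $1$, and truncation. For (b), restrict test functions and use doubling.

For (c), we may assume $\|Df\|_{\sigma,B}<\infty$ and $a=|f|_B>0$. Testing with $u=|f|/a$ and using Poincaré gives $a\,m_\sigma(B)\le C\|Df\|_{\sigma,B}$. Now use $\|f\|_{\sigma,B}\le a+CR_B\|\nabla f\|_{\sigma,B}$ and $m_\sigma(B)\le1/R_B$.

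Part (d) follows from (c), (4) and $m_q(B)\le1/R_B$. ∎

Define
$$Nf(x)=\sup\{m_q(B)\,|f|_B:x\in B,\ R_B\le R_0\}.$$
Applying (4) to $|f|$ gives, almost everywhere,
$$Nf\le V^\sharp|f|+CM_s\nabla f,\qquad V^\sharp|f|\le Nf+CM_s\nabla f.\tag{5}$$

Finally, $D$ is subadditive, so
$$K(t,Df;L^r,L^q)\le K(t,f;X_r,X_q).\tag{6}$$
Thus $(X_r,X_q)_{\theta,p}\subset X_p$ for every $V$, with a constant independent of $V$.

## 3. The Hardy inequality implies interpolation

**Proposition 5.** *Let $f\in W^{1,1}_{\rm loc}$ with $Df\in L^s_{\rm loc}\cap(L^r+L^q)$. Put $F=M_s(Df)+Nf$, and let $F^*$ be its decreasing rearrangement. For $\tau>0$ and $t=\tau^{1/r-1/q}$,*
$$K(t,f;X_r,X_q)\le C\big(K(t,Df;L^r,L^q)+\tau^{1/r}F^*(\tau)\big),$$
*with $C$ independent of $V$.*

*Proof.* Take $\lambda>F^*(\tau)$. The set $\Omega=\{F>\lambda\}$ is open and $\mu(\Omega)\le\tau$. If $R_0=\infty$, then $\mu(M)=\infty$, so $\Omega\ne M$. Put $\delta(x)=\min\{d(x,\Omega^c),R_0\}$.

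Take a Whitney cover of $\Omega$ by balls $B_i=B(x_i,r_i)$ with $r_i=\delta(x_i)/10$ and bounded overlap. Intersecting balls have comparable radii and satisfy $B_j\subset4B_i$. Take a Lipschitz partition of unity $(\chi_i)$ on $\Omega$, with $\chi_i$ compactly supported in $B_i$ and $|\nabla\chi_i|\le C/r_i$.

Call $i$ *near* if $\delta(x_i)<R_0/2$. In that case $20B_i$ has radius less than $R_0$ and meets $\Omega^c$, so
$$\|Df\|_{s,20B_i}+m_q(20B_i)\,|f|_{20B_i}\le\lambda.\tag{7}$$
Set $a_i=f_{B_i}$ for near $i$, and $a_i=0$ otherwise. Then
$$|a_i|\,m_q(B_i)\le C\lambda,\qquad |a_i-a_j|\le C\lambda r_i\quad\text{if }B_i\cap B_j\ne\emptyset.\tag{8}$$
The first bound follows from (7) and Lemma 4(b). The second follows from (7) and Poincaré if both indices are near. If only one of them is near, then $R_0=1$, $r_i\approx1$ and $V\ge1$, so (7) gives $|a_i|+|a_j|\le C\lambda\le C\lambda r_i$.

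By (8) we can choose $u_i$ on $B_i$ such that
$$H_i=|a_i|\big(r_i^{-1}|1-u_i|+Du_i\big)\mathbf 1_{B_i}\quad\text{satisfies}\quad\|H_i\|_{q,B_i}\le C\lambda.$$
Put
$$b_i=(f-a_iu_i)\chi_i,\qquad b=\sum_ib_i,\qquad g=f-b.$$
For near $i$, Poincaré and (7) give $\int(r_i^{-1}|b_i|+|\nabla b_i|)\le C\lambda\mu(B_i)$. The other balls form a locally finite family in $M$, and the balls meeting a fixed compact set have bounded radii. So the series converges absolutely in $W^{1,1}_{\rm loc}$. In particular $b$ and $\nabla b$ vanish a.e. outside $\Omega$.

On $\Omega$ we have $g=\sum a_iu_i\chi_i$. Since $\sum\nabla\chi_i=0$ there, on $B_j$ we have
$$\nabla g=\sum_ia_i\chi_i\nabla u_i+\sum_i\big(a_i(u_i-1)+a_i-a_j\big)\nabla\chi_i.$$
Therefore $Dg\le C\lambda+C\sum H_i$ on $\Omega$, and $\|Dg\|_{L^q(\Omega)}\le C\lambda\tau^{1/q}$.

Now let $Df=h_0+h_1$ and $A=\|h_0\|_r+t\|h_1\|_q$. By Hölder's inequality,
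$$\|Db\|_r\le\|Df\|_{L^r(\Omega)}+\|Dg\|_{L^r(\Omega)}\le A+C\lambda\tau^{1/r}.$$
Outside $\Omega$ we have $Dg=Df\le\lambda$ a.e., and so $Dg\le\min(|h_0|,\lambda)+|h_1|$. Hence
$$t\|Dg\|_q\le C\lambda\tau^{1/r}+(\lambda\tau^{1/r})^{1-r/q}A^{r/q}+A.$$
Add these bounds, let $\lambda\downarrow F^*(\tau)$, and minimize over $h_0,h_1$. ∎

Since $t^\theta=\tau^{1/r-1/p}$, integration and (5) give, for $f\in X_p$,
$$\|f\|_{(X_r,X_q)_{\theta,p}}\le C\|F\|_p\le C\big(\|Df\|_p+\|V^\sharp f\|_p\big),\tag{9}$$
with $C$ independent of $V$.

**(H) implies (U), and implies (I) under the density assumption.** If compactly supported functions are dense in $X_p$, then (H) extends to $X_p$ by Fatou's lemma. Then (6) and (9) give (I). Density holds by Lipschitz cutoffs whenever $\inf V>0$.

Using test functions with $0\le u\le1$, we see that $(V+\omega)^\sharp\le V^\sharp+\omega$. Thus (H) for $V$ gives (H) for $V+\omega$, uniformly in $\omega$, and (U) follows. ∎

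## 4. A Hardy inequality valid for every potential

For $0<\varepsilon<1$ define the critical radius
$$\rho_\varepsilon(x)=\min\big\{R_0,\ \inf\{R_B:x\in B,\ \kappa_p(B)>\varepsilon\}\big\}.$$
The function $1/\rho_\varepsilon$ is lower semicontinuous, and
$$x\in B,\quad R_B<\rho_\varepsilon(x)\quad\Longrightarrow\quad\kappa_p(B)\le\varepsilon.\tag{10}$$

**Proposition 6.** *For every $V$ and $f\in X_p$, we have $\|f/\rho_\varepsilon\|_p\le C_\varepsilon\|Df\|_p$.*

For Euclidean domains and $p=2$, the analogous inequality was a problem of Maz'ya, solved in [9]. See [10, 12] for fractional and $L^p$ versions. We give a direct proof in our setting. The absorption of a small parameter goes back to Wannebo [18].

*Proof.* Clearly $\|f/R_0\|_p\le\|Df\|_p$. By the Lindelöf property and monotone convergence, it suffices to bound
$$\Big\|f\max_{B\in\mathcal B}R_B^{-1}\mathbf 1_B\Big\|_p$$
uniformly over finite families $\mathcal B$ of balls with $\kappa_p(B)>\varepsilon$ and $R_B\le R_0$.

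For $k\in\mathbb Z$, consider the balls of $\mathcal B$ with $2^{-k-1}<R_B\le2^{-k}$. Only the finitely many $k$ for which there are such balls occur below. Choose a maximal $2^{-k}$-separated set $Z_k$ of their centres, and put $d_k=2^kd(\cdot,Z_k)$. All these balls lie in $\{d_k<2\}$.

For $2\le\xi\le3$, the balls $B(z,\xi2^{-k})$, $z\in Z_k$, have bounded overlap. By Lemma 4(b) they satisfy $\kappa_p\ge c\varepsilon$. So Lemma 4(c) gives, for $g\in X_p$,
$$2^{kp}\int_{\{d_k<\xi\}}|g|^p\le C_\varepsilon\int_{\{d_k<\xi\}}(Dg)^p .$$
Put $\eta_k=\min\{1,(3-d_k)_+\}$ and fix $\nu>p/(p-1)$. Integrating over the level sets of $\eta_k$ yields
$$2^{kp}\int\eta_k^\nu|g|^p\le C_\varepsilon\int\eta_k^\nu(Dg)^p.\tag{11}$$

Let $w=\max_k2^k\eta_k^{\nu/p}$. This function is bounded and compactly supported, and $w\ge\frac12\max_{\mathcal B}R_B^{-1}\mathbf 1_B$. For $0<\delta\le1$ put
$$S_k=\sum_{j>k}\eta_j^\nu,\qquad\psi_k=e^{-\delta S_k}.$$
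We need three pointwise estimates.

First, $\eta_j\le\min(1,2^{-j}w)^{p/\nu}$ and $p(\nu-1)/\nu>1$. Hence
$$|\nabla S_k|\le\nu\sum_j2^j\min(1,2^{-j}w)^{p(\nu-1)/\nu}\le Cw.$$

Second, the intervals $(S_k,S_k+\eta_k^\nu)$ are disjoint and have length at most $1$. Hence
$$\sum_k\eta_k^\nu\psi_k^p\le e^p\int_0^\infty e^{-p\delta\xi}\,d\xi\le C/\delta.$$

Third, suppose $w(x)>0$ and $k$ attains the maximum defining $w(x)$. Then $\eta_j^\nu(x)\le2^{(k-j)p}$ for $j>k$, so $S_k(x)\le1$. Hence
$$w^p\le e^p\sum_k2^{kp}\eta_k^\nu\psi_k^p.$$

Apply (11) to $g=f\psi_k$ and sum over $k$. The three estimates give
$$\int w^p|f|^p\le C_\varepsilon\delta^{-1}\int(Df)^p+C_\varepsilon\delta^{p-1}\int w^p|f|^p.$$
The last integral is finite and $p>1$, so the last term is absorbed for small $\delta$. ∎

## 5. Equivalence of (H) and (T)

We use an intermediate condition.

**(S)** There is $A<\infty$ such that for every $L\ge1$ there is $\varepsilon\in(0,1)$ with
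$$\int_{B\cap\{\rho_\varepsilon>4R_B\}}\min(R_BV^\sharp,L)^p\,d\mu\le A\mu(B)\qquad\text{for all balls }B.$$

**(H) implies (T).** Let $R=R_B\le R_0$ and $\kappa_p(2B)<\kappa\le2$. Choose $0\le u\le1$ with $\||1-u|+2R\,Du\|_{p,2B}<\kappa$. Let $\phi$ be a cutoff, equal to $1$ on $B$ and compactly supported in $2B$, with $|\nabla\phi|\le2/R$. Applying (H) to $u\phi$ gives
$$\int_{B\cap\{u\ge1/2\}}(RV^\sharp)^p\le C\mu(B).$$
Also $\mu(B\cap\{u<1/2\})\le C\kappa^p\mu(B)$. Thus $\int_B\min(RV^\sharp,1/\kappa)^p\le C\mu(B)$. Let $\kappa\downarrow\kappa_p(2B)$. ∎

**(T) implies (S).** Take $\varepsilon=1/(2L)$. If the domain of integration in (S) is nonempty, then $R_B<R_0$, and (10) gives $L\le1/\kappa_p(2B)$. ∎

**Proposition 7.** *If (S) holds, then (H) holds for every exponent $\tilde p$ in some interval $[p,p+\delta)$.*

*Proof.* By truncation, it suffices to consider bounded, compactly supported $f\ge0$ in $X_{\tilde p}$. The number $L$ will be fixed at the end. Let $\varepsilon$ be given by (S), and put
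$$\rho=\rho_\varepsilon,\qquad\Phi=M_s\nabla f+f/\rho.$$
Since $\kappa_{\tilde p}\ge\kappa_p$, the critical radius for $\tilde p$ is at most $\rho$. So Proposition 6 with exponent $\tilde p$ gives
$$\|\Phi\|_{\tilde p}\le C_{L,\tilde p}\|Df\|_{\tilde p}.\tag{12}$$

Let $c_1>0$ be small and $C_1\ge1$ large, both depending only on the constants in (1) and the exponents. For $\lambda>0$, let $G$ be the set of Lebesgue points of $f$ where $\Phi\le c_1\lambda$. Put
$$E=G\cap\{V^\sharp f>C_1\lambda\}.$$
In Steps 1 and 2, all constants are independent of $L$.

*Step 1: stopping balls.* Fix $x\in E$ and put $\ell=f(x)/\lambda$. Then $0<\ell\le c_1\rho(x)\le c_1R_0$.

Some ball $B\ni x$ with $R_B\le R_0$ has $m_q(B)>C_1/\ell$. By Lemma 4(b), $m_q(B(x,2R_B))>2/\ell$ if $C_1$ is large. So the set of radii $R'$ with $m_q(B(x,R'))>2/\ell$ is nonempty. It is contained in $(0,\ell/2)$ because $\kappa_q\le1$. Choose $R_x$ in this set, larger than half its supremum. Put $R=5R_x$ and $Q=B(x,R)$. Then
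$$R\le3\ell,\qquad m_q(B(x,R'))\le2/\ell\quad\text{for all }R'\ge R.\tag{13}$$

For $y\in G\cap Q$, (4) gives $|f(y)-f(x)|\le CRc_1\lambda\le Cc_1f(x)$. If $c_1$ is small, it follows that
$$\tfrac12\ell\lambda\le f(y)\le2\ell\lambda,\qquad\rho(y)\ge\frac{\ell}{2c_1}>20R\qquad(y\in G\cap Q).\tag{14}$$
Since $V^\sharp>2/\ell$ on $B(x,R_x)$, we also get
$$B(x,R_x)\subset\{V^\sharp f>\lambda\}\cup G^c.\tag{15}$$

*Step 2: an estimate on $Q$.* We claim that
$$\int_{G\cap Q}\min(\ell V^\sharp,L)^p\le C(1+A)\mu(Q).\tag{16}$$
By (13) there is $u$ on $3Q$, with $0\le u\le1$, such that
$$h=(|1-u|+R\,Du)\mathbf 1_{3Q}\quad\text{satisfies}\quad\|h\|_{q,3Q}\le7R/\ell.$$

Let $y\in Q$ be a Lebesgue point of $u$, and let $B'\ni y$ have radius $R'\le R_0$.

- If $R'\ge R$, then $B'\subset B(x,3R')$. So $m_q(B')\le C/\ell$ by (13) and Lemma 4(b).
- If $R'<R$, then $B(y,2R')\subset3Q$. So $m_q(B')u(y)\le CR^{-1}M_qh(y)$ by Lemma 4(d).

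Thus $\ell V^\sharp\le C+C(\ell/R)M_qh$ a.e. on $Q\cap\{u\ge1/2\}$. By (2), this set contributes at most $C\mu(Q)$ to (16).

Let $Z$ be the set of Lebesgue points of $u$ in $G\cap Q$ where $u<1/2$. Fix a finite $\sigma\in(p,q]$. For $y\in Z$, (3) gives
$$\tfrac12\le C\sum_{j\ge0}2^{-j}\|h\|_{\sigma,B(y,2^{-j}R)}.$$
Since $\sum_j2^{-j(1-p/\sigma)}<\infty$, some $j\ge0$ satisfies $\|h\|^\sigma_{\sigma,B(y,2^{-j}R)}\ge c\,2^{jp}$. By the $5r$-covering lemma, $Z$ is covered by balls $B_i$ of radii $R_i\le5R$ with
$$\sum_iR_i^{-p}\mu(B_i)\le CR^{-p}\int h^\sigma\le CR^{-p}(R/\ell)^\sigma\mu(Q)\le C\ell^{-p}\mu(Q).$$
The last inequality uses $R\le3\ell$ and $\sigma>p$.

By (14), $\rho>4R_i$ on $Z$. Since $R_i\le15\ell$, we have
$$\min(\ell V^\sharp,L)\le15(\ell/R_i)\min(R_iV^\sharp,L).$$
Therefore (S) gives
$$\int_Z\min(\ell V^\sharp,L)^p\le CA\sum_i(\ell/R_i)^p\mu(B_i)\le CA\mu(Q).$$
This proves (16).

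*Step 3: absorption.* The radii $R_x$ are bounded because $f$ is. Choose disjoint balls $B(x,R_x)$ whose fivefold dilates cover $E$. Sum (16) over them, using (14) and (15), and add the contribution of $G^c$. This gives
$$\int_{\{V^\sharp f>C_1\lambda\}}\min(V^\sharp f/\lambda,L)^p\le C_2\,\mu\{V^\sharp f>\lambda\}+(C_2+L^p)\,\mu\{\Phi>c_1\lambda\},$$
where $C_2$ does not depend on $L$. For $L>C_1$ the left side is at least
$$\int_{C_1}^L\xi^{p-1}\mu\{V^\sharp f>\xi\lambda\}\,d\xi.$$

Multiply by $\lambda^{\tilde p-1}$ and integrate over $0<\lambda<\Lambda$. The quantity
$$J(\Lambda)=\int_0^\Lambda\lambda^{\tilde p-1}\mu\{V^\sharp f>\lambda\}\,d\lambda$$
is finite because $f$ has compact support. Since $J(\xi\Lambda)\ge J(\Lambda)$ for $\xi\ge1$, we obtain
$$J(\Lambda)\int_{C_1}^L\xi^{p-\tilde p-1}\,d\xi\le C_2J(\Lambda)+C_{L,\tilde p}\|\Phi\|_{\tilde p}^{\tilde p}.$$
Fix $L$ by $\log(L/C_1)=C_2+2$. For $\tilde p\ge p$ close enough to $p$, the integral on the left is at least $C_2+1$. Absorb $C_2J(\Lambda)$, let $\Lambda\to\infty$, and use (12). ∎

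Thus (H), (T) and (S) are equivalent, and they have the property stated in Theorem 1(c).

## 6. Interpolation implies (S)

In this section we assume either (U), or (I) together with (A). Constants may depend on those in this assumption.

**Lemma 8.** *There are $\varepsilon\in(0,1)$ and $C_*<\infty$ with the following property. If $B$ has radius $R<R_0/4$ and $\kappa_p(4B)\le\varepsilon$, then there are countably many balls $B_i$, of radii $R_i\le R$, such that*
$$\sum_iR_i^{-p}\mu(B_i)\le\tfrac12R^{-p}\mu(B),\qquad\int_{B\setminus\bigcup B_i}(V^\sharp)^p\le C_*R^{-p}\mu(B).$$

*Proof.* We will choose small constants $c_0$, $\eta$, $\varepsilon$, in that order, with $\varepsilon\le\eta<1/3$. Constants written $C$ do not depend on them. Write $[h]_\sigma=\mu(B)^{-1/\sigma}\|h\|_{L^\sigma(M)}$.

*Step 1: splitting a test function.* Choose $0\le u\le1$ with $\||1-u|+4R\,Du\|_{p,4B}\le2\varepsilon$. Let $\phi$ be a cutoff, equal to $1$ on $2B$ and compactly supported in $4B$, with $|\nabla\phi|\le2/R$. Then $f=u\phi$ satisfies $[R\,Df+|f|]_p\le C$.

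Let $K(t,f)$ denote the $K$-functional for the potential $V+1/R$ if (U) is assumed, and for $V$ otherwise. Put $t_k=(2^{-kp}\mu(B))^{1/r-1/q}$. The discrete form of the interpolation norm gives
$$\sum_{k\in\mathbb Z}\big(t_k^{-\theta}K(t_k,f)\big)^p\le CR^{-p}\mu(B).$$
So there is $k\in[3,k_1]$, where $k_1=k_1(\eta)$ does not depend on $B$ or $\varepsilon$, such that
$$K(t_k,f)<\eta\,t_k^\theta R^{-1}\mu(B)^{1/p}.$$
With $T=2^k$, we obtain $f=b+g$, where
$$[R\,Db]_r\le\eta T^{1-p/r},\qquad[R\,Dg]_q\le\eta T^{1-p/q},\qquad\|b\|_{1,2B}\le C\eta.\tag{17}$$
Under (U), the last bound holds because the norm for $V+1/R$ also controls $\|b\|_r/R$. Otherwise it follows from (A) and the first bound. This is the only use of (A).

*Step 2: raising the exponent for $b$.* Put $\sigma=\max(r,s)<p$ and
$$\beta=R|\nabla b|,\qquad\gamma=R|\nabla g|,\qquad h=R|\nabla u|\mathbf 1_{4B},$$
$$\Gamma=T^{p-\sigma}\beta^\sigma+T^{p-q}\gamma^q.$$
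If $q=\infty$, all terms containing $\gamma^q$ are omitted. In that case $\gamma\le\eta T<T/3$.

We have $\beta\le2+h+\gamma$ and $T\ge8$. So $\max(h,\gamma)\ge\beta/3$ wherever $\beta>T$. Treating the sets $\{\beta\le T\}$ and $\{\beta>T\}$ separately gives
$$T^{p-\sigma}\beta^\sigma\le T^{p-r}\beta^r+Ch^p+CT^{p-q}\gamma^q.$$
By (17) and $[h]_p\le C\varepsilon$,
$$\int\Gamma\,d\mu\le C\eta\,\mu(B).\tag{18}$$

*Step 3: good and bad points.* For $x\in B$ and $j\ge3$, put $B^j_x=B(x,2^{-j}R)\subset2B$. Call $x$ *bad* if $\Gamma_{B_x^j}>c_02^{jp}$ for some $j\ge3$.

By the $5r$-covering lemma and (18), the bad points are covered by balls $B_i$ of radii $R_i\le5R/8$ with
$$\sum_iR_i^{-p}\mu(B_i)\le Cc_0^{-1}\eta\,R^{-p}\mu(B).\tag{19}$$

Let $x\in B$ be a Lebesgue point of $g$ that is not bad. Compare consecutive averages of $b$ from $j=3$ to $j=k$. This gives
$$|b_{B_x^k}|\le C\eta+Cc_0^{1/\sigma}\sum_{j\le k}(2^j/T)^{p/\sigma-1}\le C\eta+Cc_0^{1/\sigma}.$$
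If $q<\infty$, (3) gives
$$|g(x)-g_{B_x^k}|\le Cc_0^{1/q}\sum_{j\ge k}(T/2^j)^{1-p/q}\le Cc_0^{1/q}.$$
If $q=\infty$, the same difference is at most $C\eta$. Finally, $f=u$ on $2B$, so doubling gives
$$|1-f_{B_x^k}|\le C(k_1)\,\varepsilon.$$

Choose $c_0$, then $\eta$, then $\varepsilon$, so that these three errors add up to at most $1/2$ and $Cc_0^{-1}\eta\le1/2$ in (19). Since $g=f-b$, we get $|g|\ge1/2$ a.e. on $B\setminus\bigcup B_i$.

By Lemma 4(d), $V^\sharp\le CM_q(Dg)$ a.e. on this set. By (2) and (17),
$$\int_{B\setminus\bigcup B_i}(V^\sharp)^p\le C\mu(B)\,[Dg]_q^p\le C2^{k_1p}R^{-p}\mu(B).\qquad∎$$

**End of the proof of Theorem 1.** Take $\varepsilon$ from Lemma 8. For $\Lambda<\infty$ put
$$A_\Lambda=\sup_{R_B\le\Lambda}\frac{R_B^p}{\mu(B)}\int_{B\cap\{\rho_\varepsilon>4R_B\}}\min(V^\sharp,\Lambda)^p\,d\mu\le\Lambda^{2p}.$$
If the domain of integration is nonempty, Lemma 8 applies to $B$, by (10). Since $\{\rho_\varepsilon>4R_B\}\subset\{\rho_\varepsilon>4R_i\}$, the lemma gives
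$$A_\Lambda\le C_*+\tfrac12A_\Lambda.$$
So $A_\Lambda\le2C_*$. Letting $\Lambda\to\infty$ proves (S), with the same $\varepsilon$ for every $L$. Together with Sections 3 and 5, this proves Theorem 1. ∎

## 7. Consequences

### Proof of Corollary 2

Under a lower Ricci bound, (1) holds with $s=1$ and $R_0=1$, by the Bishop–Gromov and Buser inequalities. Conditions (H) and (T) do not involve $r$. So it remains to check (A). On $\mathbb R^n$ with $r<n$, it follows from the Sobolev and Hölder inequalities.

For $r=1$, let $B=B(x,R)$ with $R\le1$. Choose $y$ with $d(x,y)=3$ and put $d=d(\cdot,y)$. By Laplacian comparison, $\Delta d\le C$ on $\{d>1/2\}$ in the sense of distributions. Let $\psi$ be the trapezoidal function that vanishes outside $[1,3+R]$ and equals $1$ on $[2,3-R]$. Testing against $|f|\psi(d)$ gives
$$\frac1{2R}\int_{\{|d-3|<R\}}|f|\le\int|\nabla f|+C\int|f|.$$
Since $B\subset\{|d-3|<R\}$ and $V\ge1$, this gives (A). ∎

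### Proof of Theorem 3

By the hypothesis and Lemma 4(c), the function $F$ of Proposition 5 satisfies $F\le CM_r(Df)$. If $Df=h_0+h_1$, the bounds for $M_r$ give
$$F^*(\tau)\le C\big(\tau^{-1/r}\|h_0\|_r+\tau^{-1/q}\|h_1\|_q\big).$$
So $\tau^{1/r}F^*(\tau)\le CK(t,Df;L^r,L^q)$. Now apply Proposition 5 and (6).

Suppose $V\in RH_q$. By Hölder's inequality, $V\ge V_B/2$ on a subset of $B$ of measure at least $c\mu(B)$. On that subset, $|1-u|+R_BV|u|\ge\min(1,R_BV_B/2)$ for any $u$. Hence
$$\kappa_q(B)\le C\min(1,R_BV_B)\le C\kappa_1(B)\le C\kappa_r(2B).\qquad∎$$

In particular, for $V\in RH_q$ we have $F\le CM_s(Df)$ for every $f$. By (5) this gives (H). By (9) it gives (I) with no density assumption. This recovers both the homogeneous and the nonhomogeneous interpolation theorems of [5] on manifolds.

### Explicit forms of the criterion

The pointwise bound $|1-u|+R_BV|u|\ge\min(1,R_BV)$ and Lemma 4(a) show that
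$$\kappa_\infty(B)=\min(1,R_B\|V\|_{\infty,B}).$$
It follows that
$$\frac1\varrho\le V_\infty^\sharp\le\frac3\varrho,\qquad\text{where}\quad\varrho(x)=\operatorname*{ess\,inf}_{y\in M}\Big(d(x,y)+\frac1{V(y)}\Big).\tag{20}$$
So in the setting of Corollary 2, for every measurable $V\ge1$,
$$(W^1_{1,V},W^1_{\infty,V})_{1-1/p,\,p}=W^1_{p,V}\iff\|f/\varrho\|_p\le C\|Df\|_p\ \text{ for all } f\in W^1_{p,V}.$$

On $\mathbb R^n$ with $\sigma>n$, Morrey's inequality forces $u\ge1/2$ whenever the quantity defining $\kappa_\sigma(B)$ is small. Hence $\kappa_\sigma(B)\approx\min(1,R_B\|V\|_{\sigma,B})$. For $p>n$, condition (T) therefore involves only averages of $V$.

### Examples

**1. Potentials outside the reverse Hölder classes.** Condition (H) holds for each of the following.

- Potentials with $1/V$ Lipschitz, for all $s<p<q\le\infty$. Indeed $V_q^\sharp\le V_\infty^\sharp\le CV$ by (20). Examples are $e^{|x|^2}$, and $1+d(x,E)^{-\alpha}$ for any closed set $E$ and $\alpha\ge1$.
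- Potentials with $\sup_{R_B\le3R_0}R_B\|V\|_{q,B}<\infty$. On $B$ we have $V^\sharp\le R_B^{-1}+M_q(V\mathbf 1_{3B})$, so (2) gives (T).
- Finite sums of potentials satisfying (H), such as the two kinds above and $RH_q$ weights. Multiplying test functions gives $(V_1+V_2)^\sharp\le V_1^\sharp+V_2^\sharp$.

**2. Power weights.** Let $V=1+|x|^{-\alpha}$ on $\mathbb R^n$, with $\alpha>0$, $R_0=1$ and $r=1$. Badr's theorem applies when $q<n/\alpha$. The full answer is:

> (I) fails if and only if $\ n\le p<n/\alpha\le q$.

The case $\alpha\ge1$ is covered by Example 1. So let $\alpha<1$ and $q\ge n/\alpha>n$. If $B$ is centred at $0$ and $Du\in L^q(B)$, then $u$ is continuous and $u(0)=0$. Morrey's inequality then gives $\kappa_q(B)\ge c$. Also $\varrho(x)\ge\frac12\min(1,|x|)$. Therefore $V_q^\sharp\approx1+1/|x|$.

The classical Hardy inequality gives (H) for $p<n$. It also gives (H) for $p\ge n/\alpha$, because then $p>n$ and every $f\in X_p$ vanishes at $0$. For $n\le p<n/\alpha$, a bump function equal to $1$ near $0$ violates (H).

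In particular, Theorem 1(c) has no analogue to the left of $p$.

**3. Dirichlet conditions.** Let $E\subset\mathbb R^n$ be closed, and suppose $|E\cap B|>0$ for every ball that meets $E$. Take $V=\infty$ on $E$ and $V=1$ elsewhere. Then
$$X_\sigma=\{f\in W^{1,\sigma}(\mathbb R^n):f=0\text{ a.e. on }E\},\qquad\varrho=\min(1,d(\cdot,E)).$$
So $(X_1,X_\infty)_{1-1/p,p}=X_p$ if and only if $\|f/d(\cdot,E)\|_{L^p(E^c)}\le C\|f\|_{W^{1,p}}$ on $X_p$. Hardy's inequality, used as a sufficient condition in [2, 3], is thus also necessary here.

**4. Hypothesis (A) cannot be dropped.** Let $M=\mathbb R$, $R_0=1$ and $1<r<p<q=\infty$. Put
$$\delta_k=2^{-|k|-2},\qquad\lambda_k=\delta_k^{-1/r},\qquad V=1+\sum_{k\in\mathbb Z}\lambda_k\mathbf 1_{[k,k+\delta_k]}.$$
Let $\ell^\sigma(\delta)$ be the Lebesgue space on $\mathbb Z$ with point masses $\delta_k$. Since $\lambda_k\delta_k\le1$,
$$\|Df\|_\sigma\approx\|f\|_{W^{1,\sigma}}+\|(\lambda_kf(k))_k\|_{\ell^\sigma(\delta)}.$$
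Let $Pf$ be the piecewise linear interpolant of $f$ at the integers. For $\sigma\ge r$ we have $\lambda_k\delta_k^{1/\sigma}\ge1$. So $f\mapsto\big((f-Pf)',(\lambda_kf(k))_k\big)$ is an isomorphism of $X_\sigma$ onto
$$\Big\{h\in L^\sigma:\int_k^{k+1}h=0\text{ for all }k\Big\}\oplus\ell^\sigma(\delta).$$
The first summand is complemented in $L^\sigma$ by a projection independent of $\sigma$. Hence (I) holds.

On the other hand, (20) gives $V^\sharp\ge\lambda_k/2$ on $[k,k+1/\lambda_k]$. For the hat function $f_k$ at $k$,
$$\frac{\|V^\sharp f_k\|_p}{\|Df_k\|_p}\ge c\,(\lambda_k\delta_k)^{-1/p}\longrightarrow\infty .$$
So (H) fails. By Corollary 2, this potential satisfies (I) for the given $r$ but not for $r=1$.
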